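\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\idl}[1]{\langle #1\rangle}

\title[Strong shape systems]{Strong shape systems for $\OO_\infty$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

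\begin{document}

\begin{abstract}
We show that a separable, unital, nuclear, $\OO_\infty$-stable \ca{} is an inductive limit of semiprojective \ca{s} if every ideal generated by a projection satisfies the UCT.
The primitive ideal space and the $K$-theory are arbitrary.
For every separable, nuclear \ca{} $A$, the same conclusion holds for $A\otimes\OO_2\otimes\KK$.
We also remove the torsion-freeness assumption from Thiel's theorem on stable, homotopy symmetric \ca{s}.
\end{abstract}

\maketitle

\section{Introduction}

A compact metric space can be studied through the polyhedra that approximate it.
In Blackadar's shape theory for \ca{s}, the role of polyhedra is played by semiprojective algebras, and it is not clear that there are enough of them.
A \emph{strong shape system} for a \ca{} is a presentation as a sequential inductive limit of separable, semiprojective \ca{s}.

\begin{qst}[{\cite[4.4]{Bla85}; see also \cite[Problem~LXXXVIII]{STW}}]
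\label{qst:main}
Does every separable \ca{} admit a strong shape system?
\end{qst}

Building on work of Loring and Shulman on cones \cite{LS}, Thiel proved that the existence of a strong shape system passes to shape dominated algebras \cite[Theorem~4.4]{Thi}.
He deduced a positive answer for stable, nuclear, homotopy symmetric \ca{s} that satisfy the UCT and have torsion-free $K_0$-group \cite[Theorem~5.4]{Thi}.
By work of Enders \cite{End15}, the answer is also positive for Kirchberg algebras satisfying the UCT.

Call an ideal \emph{compact} if its primitive ideal space is compact.
A Kirchberg algebra has one nonzero compact ideal, and a nuclear, homotopy symmetric algebra has none \cite{GabE}.
Our main result allows any ideal structure.

\begin{thm*}[\ref{cor:unital}]
Let $A$ be a separable, unital, nuclear, $\OO_\infty$-stable \ca{} whose compact ideals satisfy the UCT.
Then $A$ has a strong shape system.
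\end{thm*}

This covers $B\otimes\OO_\infty$ for every separable, unital \ca{} $B$ of type~I.
It is a special case of Theorem~\ref{thm:main}, which also treats nonunital algebras with Hausdorff primitive ideal space, and which gives a result with no UCT assumption.

\begin{thm*}[\ref{cor:O2}]
Let $A$ be a separable, nuclear \ca{}.
Then $A\otimes\OO_2\otimes\KK$ has a strong shape system, and so does $A\otimes\OO_2$ if $A$ is unital.
\end{thm*}

On the way we remove the restriction on $K_0$ from Thiel's theorem, which answers \cite[Question~5.8]{Thi}.

\begin{thm*}[\ref{thm:HS}]
Every separable, stable, homotopy symmetric \ca{} that is $E$-equivalent to a separable, commutative \ca{} has a strong shape system.
\end{thm*}

We do not settle Question~\ref{qst:main} in general, and we do not claim that our approximating algebras are nuclear.
For nonunital algebras, Theorem~\ref{thm:main} retains a splitting hypothesis in $K$-theory.

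The proof builds an algebra $U$ from semiprojective relations, with a morphism $U\to A$ that splits on ideal lattices and is bijective on the $K$-theory of compact ideals.
We then show that $U$ shape dominates $A$.
Two points are central.
The first is a semiprojective relation that kills the $K_1$-class of an arbitrary unitary $u$ in the presence of Cuntz isometries $s_1,s_2$:
\[
vuw=s_1vs_1^*+s_2ws_2^*.
\]
The second is Lemma~\ref{lma:enlarge}, which explains why noncompact ideals contribute no further obstruction.

Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:HS} treats homotopy symmetric algebras.
Section~\ref{sec:relations} provides the relations, and Section~\ref{sec:ideals} constructs morphisms from data on ideal lattices.
The main theorem is proved in Section~\ref{sec:main}.

\section{Shape theory and ideal lattices}
\label{sec:prelim}

Morphisms are ${}^*$-homomorphisms, $\simeq$ denotes homotopy, and $\idl{\,\cdot\,}$ denotes the generated closed ideal.
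We put $\Sigma=C_0(\RR)$ and $\Sigma A=\Sigma\otimes A$.
The mapping cylinder of $q\colon U\to A$ is
\[
Z_q=\{(u,f)\in U\oplus C([0,1],A): f(0)=q(u)\}.
\]
It is homotopy equivalent to $U$, and $\ev_1\colon Z_q\to A$ is surjective.

Every separable \ca{} is the limit of a \emph{shape system} $(A_n,\gamma_{n+1,n})$, that is, a system with semiprojective connecting morphisms \cite[Theorem~4.3]{Bla85}.
By \cite[Theorem~4.9]{Thi}, having a strong shape system is preserved by countable direct sums, sequential inductive limits, stabilization and shape domination.

\begin{lma}
\label{lma:local}
Let $(A_n,\gamma_{n+1,n})$ be a shape system for $A$.
Suppose that each $\gamma_{\infty,n}$ factors, up to homotopy, through an algebra with a strong shape system.
Then $A$ has a strong shape system.
\end{lma}
\begin{proof}
By \cite[Theorem~3.1 and Corollary~3.2]{Bla85}, for each $n$ there is $m>n$ such that $\gamma_{m,n}$ factors up to homotopy through a semiprojective algebra.
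After passing to a subsystem, we obtain semiprojective algebras $P_n$ and morphisms $\alpha_n\colon A_n\to P_n$ and $\beta_n\colon P_n\to A_{n+1}$ with $\beta_n\alpha_n\simeq\gamma_{n+1,n}$.
The limit of $(P_n,\alpha_{n+1}\beta_n)$ shape dominates $A$.
\end{proof}

\begin{lma}
\label{lma:unital}
If $A$ is unital and $A\otimes\KK$ has a strong shape system, then so does $A$.
\end{lma}
\begin{proof}
Choose a unital shape system for $A$.
By \cite[Theorem~3.1]{Bla85}, the morphism $\gamma_{\infty,n}\otimes e_{11}$ is homotopic in $A\otimes\KK$ to a composition $A_n\to P\to M_k(A)$ with $P$ semiprojective.
Let $e\in P$ be the image of the unit.
Its image in $M_k(A)$ is equivalent to $1\otimes e_{11}$.
After unitizing $P$ and adjoining the entries of a partial isometry implementing $1\sim e^{\oplus k}$, we may assume that $P$ is unital and $e$ is full.
Then $ePe$ is semiprojective \cite[Proposition~2.27]{Bla85}.
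Conjugate the homotopy by a path of unitaries so that the unit has constant image.
This shows that $\gamma_{\infty,n}$ factors up to homotopy through $ePe$, and Lemma~\ref{lma:local} applies.
\end{proof}

\begin{pgr}
Put $B_\infty=\ell^\infty(B)/c_0(B)$.
To avoid reindexing arguments, we write $B^\infty$ for the result of applying the functor $B\mapsto(B\otimes\KK)_\infty$ finitely many times.
Each iterate embeds in the next as constant sequences in the upper left corner, and the number of iterations may increase during a proof.
Thus direct sums of morphisms into $B^\infty$ are again morphisms into $B^\infty$.
\end{pgr}

\begin{lma}
\label{lma:section}
Let $A$ be separable and stable, let $U$ have a strong shape system, and let $q\colon U\to A$ be a morphism.
Suppose that there is $\varphi\colon A\to U^\infty$ such that $q^\infty\varphi$ is homotopic to the inclusion $A\to A^\infty$.
Then $A$ has a strong shape system.
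\end{lma}
\begin{proof}
The $k$-th iterate $U^\infty$ embeds naturally in the $k$-fold sequence algebra of $U\otimes\KK^{\otimes k}$.
The corner embedding $A\to A\otimes\KK^{\otimes k}$ is a homotopy equivalence, so we may absorb the factors $\KK$ into $U$.
Then $\varphi$ and the homotopy give a morphism from $A$ to the $k$-fold sequence algebra of $Z_q$ whose composition with $\ev_1$ is the inclusion.

A semiprojective morphism followed by a morphism into $B_\infty$ lifts to $\ell^\infty(B)$.
Applying this $k$ times to a shape system for $A$, we find for each $n$ morphisms $\varphi_i\colon A_{n+1}\to Z_q$ with $\ev_1\varphi_i\to\gamma_{\infty,n+1}$ pointwise.
By \cite[Theorem~3.6]{Bla85}, we have $\ev_1\varphi_i\gamma_{n+1,n}\simeq\gamma_{\infty,n}$ for large $i$.
Now apply Lemma~\ref{lma:local}.
\end{proof}

\begin{pgr}
\label{pgr:Cu}
We write $\precsim$ for Cuntz subequivalence, $\Cu(B)$ for the Cuntz semigroup, and $\Lat(A)$ for the ideal lattice of a separable algebra $A$.
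In both, $\ll$ denotes compact containment.
An ideal $I$ is compact exactly when $I\ll I$.
If $A$ is $\OO_\infty$-stable, then $a\in\idl{b}$ implies $a\oplus a\precsim b$ for positive $a,b$ \cite{KR}, and the compact ideals are those generated by a single projection \cite[Proposition~2.7]{PR}.

Fix a countable set $\VV\subseteq\Lat(A)$ that contains $0$, is closed under finite sums, and is such that $I\ll I'$ implies $I\ll V\ll I'$ for some $V\in\VV$.
The finite sums of the ideals $\idl{(a-1/k)_+}$, with $a$ in a countable dense subset of $A_+$, will do.
The set $\VV$ contains all compact ideals.
Write it as an increasing union of finite sets $\VV_n$ that contain $0$ and are closed under sums.

A \emph{$\Cu$-morphism} $\sigma\colon\Lat(A)\to\Cu(B)$ is a map preserving $0$, sums, order, suprema of increasing sequences, and $\ll$.
We let $B(I)$ denote the ideal of $B$ determined by $\sigma(I)$.
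Since $2\sigma(I)=\sigma(I)$, the class $\sigma(I)$ dominates the class of every positive element of $B(I)\otimes\KK$.

For an ideal $K$ and a positive element $c$, write $c\Subset K$ if $[c]\ll[c']$ for some $c'\in K_+$.
We use two elementary facts.
\begin{itemize}
\item[(C1)] Let $(a_n)$ and $(b_n)$ be bounded sequences of positive elements, and let $\varepsilon>0$.
If $a_n\precsim(b_n-\varepsilon)_+$ for almost all $n$, then $(a_n)\precsim(b_n)$ in the sequence algebra.
\item[(C2)] If $B$ is stable and $c\Subset K_1+\dots+K_m$, then $2[c]\leq\sum_j[(y_j-\frac12)_+]$ for some positive contractions $y_j\Subset K_j$.
\end{itemize}
The first holds because the subequivalences can be implemented by uniformly bounded elements.
For the second, dominate $2[c]$ by a finite sum of cut-downs of elements of the $K_j$, and apply functional calculus.
\end{pgr}

\begin{thm}[{Kirchberg, Gabe; see \cite[Section~3]{Gab}}]
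\label{thm:Gabe}
Let $C$ be separable and nuclear, and let $\varphi,\psi\colon C\to B$ be morphisms with $\psi(c)\in\idl{\varphi(c)}$ for all $c\in C$.
Assume that $\varphi$ factors through a separable, $\OO_2$-stable algebra.
\begin{enumerate}
\item There is a contraction $v\in B_\infty$ with $v^*\varphi v=\psi$.
\item If the assumptions also hold with $\varphi$ and $\psi$ interchanged, then one can also arrange $v\psi v^*=\varphi$.
\end{enumerate}
\end{thm}

In~(1) it follows that $\varphi v=v\psi$ and $v^*v\psi=\psi$.
In~(2) it follows that $\varphi$ and $\psi$ are unitarily equivalent and homotopic as morphisms into $B^\infty$.

\section{Homotopy symmetric $C^*$-algebras}
\label{sec:HS}

If $A$ is separable and homotopy symmetric, then the homotopy classes of asymptotic morphisms $A\to B\otimes\KK$ correspond bijectively to $E(A,B)$, for every separable $B$ \cite[Theorem~4.3]{DL}.
Since nothing more is required of $B$, the models used below need be neither nuclear nor homotopy symmetric.
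This is what allows torsion in $K_0$.

\begin{thm}
\label{thm:HS}
Let $A$ be a separable, stable, homotopy symmetric \ca{} that is $E$-equivalent to a separable, commutative \ca{}.
Then $A$ has a strong shape system.
In particular, $\Sigma B\otimes\KK$ has one for every separable, nuclear \ca{} $B$ satisfying the UCT.
\end{thm}
\begin{proof}
By \cite[Lemma~5.3]{Thi}, $A$ is shape equivalent to some $\Sigma^2C_0(Y)\otimes\KK$.
The one-point compactification of $Y$ is an inverse limit of pointed finite polyhedra.
We may therefore assume that $A$ is nuclear, satisfies the UCT, and has finitely generated $K$-theory.

Decompose $K_0(A)$ and $K_1(A)$ into cyclic summands.
For the generator $g$ of each summand, we find a semiprojective algebra $R_g$, a morphism $R_g\to A$, and a lift of $g$ to $K_*(R_g)$ of the same order.

If $g\in K_1(A)$, take $\Sigma$ or the dimension-drop algebra $I_n$, according as the order is infinite or $n$.
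These algebras satisfy the UCT and are homotopy symmetric \cite{DL} and semiprojective \cite{Lor}, so the required class is realized by a morphism.

If $g\in K_0(A)$, write $g=[p]-[p']$ with projections in a matrix algebra over the unitization $A^+$.
If $g$ has finite order $n$, also choose a partial isometry $w$ from $p^{\oplus n}\oplus1_l$ to $p'^{\oplus n}\oplus 1_l$.
The universal unital algebra generated by the entries of such matrices $p,p',w$ is semiprojective, because projections, and partial isometries between given projections, lift \cite[Section~2]{Bla85}.
It maps to $A^+$.
The preimage $R_g$ of $A$ has codimension one and so is semiprojective \cite[Theorem~3.2]{End17}.
The class $[p]-[p']\in K_0(R_g)$ is the required lift.

Put $U=(\bigoplus_gR_g)\otimes\KK$.
The orthogonal sum of these morphisms gives $q\colon U\to A$ that is split surjective on $K$-theory.
By the UCT for $A$, it has a right inverse in $KK(A,U)=E(A,U)$.
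Hence there is an asymptotic morphism $\beta\colon A\to U$ with $q\beta$ asymptotically homotopic to $\id_A$.
Together, $\beta$ and the homotopy give a morphism $A\to(Z_q)_\infty$ lifting the inclusion.
Apply Lemma~\ref{lma:section} to $\ev_1\colon Z_q\to A$.
\end{proof}

\section{Two kinds of semiprojective relations}
\label{sec:relations}

We begin with the relation that kills classes in $K_1$.

\begin{prp}
\label{prp:K1}
Let $r$ be a projection in a \ca{} $P$, let $s_1,s_2$ be isometries of $rPr$ with $s_1s_1^*+s_2s_2^*=r$, and let $u$ be a unitary of $rPr$.
Let $P'$ be the universal \ca{} generated by $P$ and unitaries $v,w$ of the corner $rP'r$, subject to
\[
vuw=s_1vs_1^*+s_2ws_2^*.
\]
\begin{enumerate}
\item The class of $u$ in $K_1(rP'r)$ is zero.
\item If $P$ is semiprojective, then so is $P'$.
\item A morphism $q\colon P\to A$ extends to $P'$ if $q(u)$ is connected to the unit in the unitary group of $q(r)Aq(r)$.
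\end{enumerate}
\end{prp}
\begin{proof}
The relation gives $[v]+[u]+[w]=[v]+[w]$, which proves~(1).

Let $B$ be any unital algebra with such isometries $s_1,s_2$.
Write $x\oplus y=s_1xs_1^*+s_2ys_2^*$ and $W(v,w)=v^*(v\oplus w)w^*$.

\emph{Claim.} There is a universal $\delta>0$ with the following property.
If $J$ is an ideal of $B$, and $u,v,w$ are unitaries such that $u-W(v,w)$ lies in $J$ and has norm less than $\delta$, then $u=W(v',w')$ for unitaries $v',w'$ that agree with $v,w$ modulo $J$.

Let $\mathfrak j$ be the real Banach space of skew-adjoint elements of $J$, and put $z=(v\oplus w)w^*$.
Then $u=v^*e^\eta z$ for a small $\eta\in\mathfrak j$.
For $\xi,\zeta\in\mathfrak j$ we have
\[
W(e^\xi v,e^\zeta w)=v^*\,e^{-\xi}\,e^{\xi\oplus\zeta}\,e^{-z\zeta z^*}\,z.
\]
Give $\mathfrak j^2$ the maximum norm, and define $L\colon\mathfrak j^2\to\mathfrak j$ by $L(\xi,\zeta)=-\xi+(\xi\oplus\zeta)-z\zeta z^*$.
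For $f\in\mathfrak j^*$ put $f_i=f\circ\Ad s_i$.
Since $\|\xi\oplus\zeta\|=\max\{\|\xi\|,\|\zeta\|\}$, we have $\|f_1\|+\|f_2\|\leq\|f\|$.
Therefore
\[
\|f\circ L\|=\|f_1-f\|+\|f_2-f\circ\Ad z\|\geq2\|f\|-\|f_1\|-\|f_2\|\geq\|f\|.
\]
By the Hahn--Banach theorem there are $\xi,\zeta$ of norm at most $\|\eta\|$ with $\|L(\xi,\zeta)-\eta\|\leq\|\eta\|^2$.
Then $\|u-W(e^\xi v,e^\zeta w)\|\leq C\|\eta\|^2$ for a universal constant $C$.
For small $\delta$ the iteration of this step converges, which proves the claim.

For~(2), consider a morphism $P'\to D/J$ with $J=\overline{\bigcup_nJ_n}$.
For large $n$ we can lift $P$ to $D/J_n$, and lift $v,w$ to unitaries of the corner given by $r$, so that the relation holds within $\delta$.
The claim corrects these lifts.
For~(3), apply the claim with $J=B$ along a path from $1=W(1,1)$ to $q(u)$.
\end{proof}

For the second kind of relation we need a criterion for semiprojectivity.
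As in \cite{LS}, the tool is a quasicentral approximate unit.

\begin{lma}
\label{lma:path}
Let $F$ be a finitely generated, projective \ca{}, let $\Delta\in F_+$, and let $t_0>0$.
Let $E$ be the quotient of $C([0,t_0],F)$ by the ideal generated by the function $t\mapsto(\Delta-t^2)_+$.
If $\ev_0\colon E\to F/\idl{\Delta}$ splits, then $F/\idl{\Delta}$ is semiprojective.
\end{lma}
\begin{proof}
The algebra $C([0,t_0],F)$ maps onto the pullback of $E$ and $F$ over $F/\idl\Delta$.
By projectivity, the splitting yields $h\colon F\to C([0,t_0],F)$ such that $h_0=\id_F$ and $h(\Delta)$ vanishes in $E$.
Fix a finite generating set, and let $\omega(\delta)$ be the maximum of $\|h_t(y)-y\|$ over generators $y$ and $t\leq\delta$.

Let $J$ be an ideal in $D$, and let $\pi\colon F\to D$ satisfy $\pi(\Delta)\in J$ and $\|\pi(\Delta)\|\leq\delta^2\leq t_0^2$.
Choose positive contractions $e_k\in J$ that asymptotically commute with $\pi(F)$ and satisfy $e_k\pi(\Delta)\to\pi(\Delta)$.
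Then $f\otimes y\mapsto(f(\delta e_k)\pi(y))_k$ defines a morphism
\[
\Phi\colon C([0,t_0],F)\to\big(\pi(F)+\ell^\infty(J)\big)/c_0(J).
\]
It factors through $E$, since $(e_k)_k$ acts as a unit on $\pi(\Delta)$.
Lifting $\Phi h$ by projectivity gives morphisms $\pi_k\colon F\to D$ that agree with $\pi$ modulo $J$, with $\pi_k(\Delta)\to0$ and $\limsup_k\|\pi_k(y)-\pi(y)\|\leq\omega(\delta)$ for each generator $y$.
Repeat this along a sequence $\delta_n\to0$ with $\sum_n\omega(\delta_n)<\infty$.
In the limit we obtain a morphism that agrees with $\pi$ modulo $J$ and kills $\Delta$.

In a lifting problem for $F/\idl\Delta$, any lift defined on $F$ satisfies $\|\pi(\Delta)\|\leq t_0^2$ at some finite stage.
The lemma follows.
\end{proof}

\begin{prp}
\label{prp:Cuntz}
Consider finitely many generators $0\leq a_i\leq3$, and the entries of finitely many rectangular matrices $x$.
For each $x$ impose the relations
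\begin{equation}
\label{eq:Cuntz}
x^*x=(a-1)_+,\qquad(2-b)_+x=0,
\end{equation}
where $a$ and $b$ are diagonal matrices, depending on $x$, with entries among the $a_i$.
The resulting universal \ca{} is semiprojective.
\end{prp}
\begin{proof}
Let $F$ be the projective algebra given by the relations $0\leq a_i\leq3$ and $\|x\|\leq2$ alone.
Let $\Delta$ be a large multiple of $\sum y^*y$, where $y$ runs through the entries of all $x^*x-(a-1)_+$ and $(2-b)_+x$.
We take the multiple so large that these matrices have norm at most $t$ in the fibre $E_t$ of the algebra $E$ from Lemma~\ref{lma:path}.
Put $t_0=1/100$ and $\eta=\sqrt t$.

We define three functions on $[0,3]$.
Let $\lambda_\eta(s)$ be $\frac32+(s-\frac32)/(1-4\eta)$, truncated to $[0,3]$.
Thus $\lambda_\eta(1+2\eta)=1$ and $\lambda_\eta(2-2\eta)=2$.
For $\eta>0$, let $k_\eta$ be $0$ on $[0,2-2\eta]$, $1$ on $[2-\eta,3]$, and affine in between.
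Let $e_\eta\geq0$ vanish on $[0,1+2\eta]$ and satisfy
\[
e_\eta(s)^2(s-1-\eta)=(\lambda_\eta(s)-1)_+ .
\]
The functions $e_\eta$ are uniformly bounded and tend to $1$ locally uniformly on $(1,3]$ as $\eta\to0$.

Put $a_i'=\lambda_\eta(a_i)\in E$, and define $a',b'$ accordingly.
For $t>0$ put $z=k_\eta(b)\,x\,e_\eta(a)$.
Since $1-k_\eta(s)^2\leq\eta^{-2}(2-s)_+^2$, we have $\|x^*(1-k_\eta(b)^2)x\|\leq t$ in $E_t$.
Together with $\|x^*x-(a-1)_+\|\leq t$, this shows that the norm of $z-x$ in $E_t$ tends to $0$ with $t$.
So $z$ defines a matrix over $E$ with value $x$ at $t=0$.
It also shows that $x^*k_\eta(b)^2x\geq a-1-\eta$.
Hence, in every fibre and therefore over $E$,
\[
z^*z\geq(a'-1)_+,\qquad(2-b')_+z=0.
\]
Let $z=w|z|$ be the polar decomposition.
Then $x'=w(a'-1)_+^{1/2}$ is a matrix over $E$.
The elements $a_i'$ and $x'$ satisfy \eqref{eq:Cuntz} and equal $a_i$ and $x$ at $t=0$.
Lemma~\ref{lma:path} applies.
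\end{proof}

Note that \eqref{eq:Cuntz} implies $[(a-1)_+]\leq[(b-\frac32)_+]\ll[(b-1)_+]$.

\section{Morphisms with prescribed ideals}
\label{sec:ideals}

In this section $A$ is separable, and $\VV=\bigcup_n\VV_n$ is as in \ref{pgr:Cu}.
Let $\Pi$ be the set of pairs $i=(V_i,V_i')$ in $\VV$ with $V_i\ll V_i'$.

\begin{lma}
\label{lma:family}
Let $(x_i)_{i\in\Pi}$ be a family in $\Cu(B)$ such that $2x_i\ll\sum_{j\in S}x_j$ whenever $S\subseteq\Pi$ is finite, possibly empty, and $V_i'\ll\sum_{j\in S}V_j$.
Then
\[
\sigma(I)=\sup\{x_i:V_i'\ll I\}
\]
defines a $\Cu$-morphism $\Lat(A)\to\Cu(B)$.
\end{lma}
\begin{proof}
Given finitely many $i$ with $V_i'\ll I$, interpolation provides $j$ with $V_j'\ll I$ and $2x_i\leq x_j$ for all of them.
So the supremum is directed and $2\sigma(I)=\sigma(I)$.
It is clear that $\sigma$ preserves $0$, order and increasing suprema.
If $V_i'\ll I+I'$, then $V_i'\ll V_j+V_k$ for some $j,k$ with $V_j'\ll I$ and $V_k'\ll I'$.
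This gives additivity.
If $I\ll I'$, choose $I\ll V_i\ll V_i'\ll V_j\ll V_j'\ll I'$.
Then $\sigma(I)\leq x_i\ll x_j\leq\sigma(I')$.
\end{proof}

The next result is a version of the existence theorem of \cite{Gab} for arbitrary targets.
The passage from a suspension to a crossed product at the end of the proof is taken from there.

\begin{prp}
\label{prp:existence}
Let $A$ be nuclear, and let $\sigma\colon\Lat(A)\to\Cu(B)$ be a $\Cu$-morphism.
Then there is a morphism $\Gamma\colon A\otimes\OO_2\to B^\infty$ such that $\Gamma(I\otimes\OO_2)$ and $B(I)$ generate the same ideal of $B^\infty$, for every ideal $I$ of $A$.
\end{prp}
\begin{proof}
Replace $A$ by $A\otimes\OO_2$, which has the same ideal lattice.
For an irreducible representation $\rho$ of $B$, let $I_\rho$ be the largest ideal of $A$ with $\rho(B(I_\rho))=0$.
Fix $n$.
Since $\ker\rho$ is prime, there is a positive contraction
\[
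c_\rho\in\bigcap\{B(W):W\in\VV_n,\ W\not\subseteq I_\rho\}
\]
with $\|\rho(c_\rho)\|=1$.
For $V'\in\VV_n$, the elements $(c_\rho-1+\frac1n)_+$ with $V'\not\subseteq I_\rho$ generate an ideal containing $B(V')$.
As $\sigma$ preserves $\ll$, there is a finite list $(c_l,I_l)$ of pairs $(c_\rho,I_\rho)$, with repetitions, such that
\begin{equation}
\label{eq:lower}
\sigma(V)\leq\sum_{l\,:\,V'\not\subseteq I_l}[(c_l-1+\tfrac1n)_+]\qquad\text{for all $V\ll V'$ in $\VV_n$.}
\end{equation}

For $y\in C_0((0,1],A)$ and $s\in[0,1]$, put $y_s(t)=y(st)$.
Fix a dense sequence in $C_0((0,1],A)$.
Cones are quasidiagonal \cite{Voi}.
So there are completely positive contractions $\mu_l\colon C_0((0,1],A/I_l)\to M_{k_l}$ that are multiplicative and isometric up to $1/n$ on the images of all $y_s$, for $y$ among the first $n$ terms of the sequence.
Applying the functional calculus of $c_l$ to the function $s\mapsto\mu_l(y_s)$ gives an element of $M_{k_l}(B)$.
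Let $\psi_n(y)$ be the direct sum of these elements.
Then $\psi=(\psi_n)_n$ is a morphism $C_0((0,1],A)\to(B\otimes\KK)_\infty$.

Let $y=f\otimes a$ with $f,a\geq0$ and $\|f\|=1$.
We claim that $\psi(y)$ and $B(\idl a)$ generate the same ideal.

Given $\varepsilon>0$, choose $W\in\VV$ with $W\ll\idl a$ and $\dist(a,W)<\varepsilon$, and let $n$ be large.
If $W\subseteq I_l$, then the $l$-th summand of $\psi_n(y)$ has norm less than $\varepsilon$.
Otherwise $c_l\in B(W)$.
Hence $[(\psi_n(y)-\varepsilon)_+]\leq\sigma(W)\ll\sigma(\idl a)$, and (C1) gives one inclusion.

Conversely, let $V\in\VV$ with $V\ll\idl a$.
Choose $V'\in\VV$ and $\eta>0$ with $V\ll V'\subseteq\idl{(a-2\eta)_+}$.
If $V'\not\subseteq I_l$, then $\|a+I_l\|>2\eta$.
For large $n$ and every such $l$, there is thus a unit vector $\xi$ with $\langle\mu_l(y_s)\xi,\xi\rangle>\eta$ for all $s\geq1-\frac1n$.
By \eqref{eq:lower}, we get $\sigma(V)\leq[(\psi_n(y)-\eta)_+]$.
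Now (C1) gives the other inclusion.

Restrict $\psi$ to $C_0((0,1),A)\cong\Sigma A$, and let $\tau$ be translation by $1$ on $\Sigma A$.
Every ideal of $\Sigma A$ is generated by elementary tensors, so the claim shows that $\psi$ and $\psi\tau$ agree on ideals.
By Theorem~\ref{thm:Gabe}, they are unitarily equivalent in $B^\infty$.
Thus $\psi$ extends to a morphism $\tilde\psi$ on $(\Sigma\rtimes\ZZ)\otimes A$.
Let $e$ be a full projection in $\Sigma\rtimes\ZZ\cong C(\mathbb T)\otimes\KK$, and put $\Gamma(a)=\tilde\psi(e\otimes a)$.
This works because $e\otimes a$ and $\Sigma\otimes a$ generate the same ideal.
\end{proof}

The following lemma says that compact ideals are the only obstruction to enlarging a $\Cu$-morphism approximately.

\begin{lma}
\label{lma:enlarge}
Let $B$ be stable, let $J$ be an ideal of $B$, let $\sigma\colon\Lat(A)\to\Cu(B)$ be a $\Cu$-morphism, and fix $n$.
For $V\in\VV_n$ put
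\[
H(V)=\bigcap\{B(I):I\in\VV_n\text{ compact},\ V\subseteq I\},
\]
where an empty intersection is $B$, and let $c_V\Subset B(V)+(J\cap H(V))$.
Then there are positive contractions $d_V\in J$, for $V\in\VV_n$, such that
\[
[c_V]\leq\sigma(V)+[(d_V-\tfrac12)_+],\qquad
2[d_V]\leq\sum_{W\in S}\big(\sigma(W)+[(d_W-\tfrac12)_+]\big)
\]
whenever $S\subseteq\VV_n$ and $V\ll\sum S$.
\end{lma}
\begin{proof}
Call $S\subseteq\VV_n$ a \emph{cover} of $V$ if $V\ll\sum S$.
Define ideals of $B$ by $T_0(V)=0$ and
\[
T_{k+1}(V)=J\cap\bigcap_{S\text{ cover of }V}\ \sum_{W\in S}\big(B(W)+T_k(W)\big).
\]
They increase with $k$.
We claim that $J\cap H(V)\subseteq T_N(V)$ for $N=|\VV_n|$.

Let $\rho$ be an irreducible representation of $B$ with $\rho(J)\neq0$.
Let $I_k\in\VV_n$ be the sum of all $W\in\VV_n$ for which $\rho$ kills $B(W)+T_k(W)$.
Then $\rho(B(I_k))=0$.
If $\rho$ kills $T_{k+1}(V)$, then primeness of $\ker\rho$ gives a cover of $V$ consisting of such $W$, and so $V\ll I_k$.
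In particular $I_{k+1}\ll I_k$.
Since $\VV_n$ is finite, $I_{k+1}=I_k$ for some $k<N$, and this ideal is compact.
If $\rho$ kills $T_N(V)$, then $V\subseteq I_k$, so $\rho$ kills $H(V)\subseteq B(I_k)$.
This proves the claim.

By (C2), there are contractions $d_V^N\Subset T_N(V)$ with $[c_V]\leq\sigma(V)+[(d_V^N-\frac12)_+]$.
Using (C2) and finite direct sums, choose contractions $d_W^k\Subset T_k(W)$ by downward induction on $k$, such that
\[
2[d_V^{k+1}]\leq\sum_{W\in S}\big(\sigma(W)+[(d_W^k-\tfrac12)_+]\big)
\]
for every $V$ and every cover $S$ of $V$.
Note that $d_V^0=0$.
Put $d_V=\bigoplus_kd_V^k$, and add the inequalities using $N\sigma(W)=\sigma(W)$.
\end{proof}

\section{$\OO_\infty$-stable $C^*$-algebras with strong shape system}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $A$ be a separable, nuclear, stable, $\OO_\infty$-stable \ca{}.
Assume the following.
\begin{itemize}
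\item[(i)] The algebra $A$ and its compact ideals satisfy the UCT.
\item[(ii)] Each projection of $A$ lies in an ideal $A_1$ that is generated by projections and for which $K_*(A_1)\to K_*(A)$ is split injective.
\end{itemize}
Then $A$ has a strong shape system.
\end{thm}

Condition~(ii) holds trivially if the projections generate $A$ as an ideal.
We first construct the dominating algebra.

\begin{prp}
\label{prp:model}
Let $A$ be separable and $\OO_\infty$-stable.
There are an algebra $U$ with a strong shape system, a morphism $q\colon U\to A$, and a $\Cu$-morphism $\sigma\colon\Lat(A)\to\Cu(U)$ such that:
\begin{enumerate}
\item $q(U(I))$ generates $I$, for every ideal $I$;
\item $K_*(U(I))\to K_*(I)$ is bijective if $I$ is generated by projections.
\end{enumerate}
\end{prp}
\begin{proof}
For $i\in\Pi$, choose $\bar a_i\in V_i'$ with $0\leq\bar a_i\leq3$ and $V_i\subseteq\idl{(\bar a_i-2)_+}$.
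Let $U_0$ be the universal algebra on generators $0\leq a_i\leq3$, with $a_i=0$ if $V_i'=0$, and on the following further data.
For each $i$ and each finite $S\subseteq\Pi$ with $0\neq V_i'\ll\sum_{j\in S}V_j$ and all $V_j\neq0$, adjoin a matrix $x$ satisfying \eqref{eq:Cuntz} for $a=\diag(a_i,a_i)$ and $b=\diag(a_j)_{j\in S}$.
By Proposition~\ref{prp:Cuntz}, $U_0$ has a strong shape system.

The corresponding matrices over $A$ satisfy $\bar a\precsim(\bar b-2)_+$.
So the relations can be solved in $A$, and we obtain $q\colon U_0\to A$ with $q(a_i)=\bar a_i$.
Lemma~\ref{lma:family}, applied to the classes $[(a_i-1)_+]$, gives $\sigma$, and (1) holds.

Let $I\neq0$ be compact and put $i=(I,I)$.
Then $\sigma(I)=[f]$ for $f=\min\{(a_i-1)_+,1\}$.
The relation for $S=\{i\}$ yields $y_1,y_2$ with $y_k^*y_l=\delta_{kl}f$ and $fy_k=y_k$.
As in \cite{BC}, the element $t=y_1+(1-f)^{1/2}$ is an isometry.
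The projection $1-tt^*$ lies in $U_0(I)$ and fixes $y_2$.
It therefore represents $\sigma(I)$ and is properly infinite.
Consequently $U_0(I)$ is generated by a projection $r_I$ whose corner contains $\OO_2$ unitally.
All matrix algebras over this corner embed in it as corners, and likewise for its image in $A$.
So we can describe $K$-theory without passing to matrices.

We now enlarge the algebra by the following moves in the corner given by some $r_I$.
In each case $q$ extends.
\begin{itemize}
\item Adjoin a projection or a unitary with prescribed image in $q(r_I)Aq(r_I)$.
\item Adjoin a partial isometry between two projections with equivalent images.
\item Apply Proposition~\ref{prp:K1} to a unitary whose image is connected to the unit.
\end{itemize}
Each move preserves semiprojectivity, by \cite[Section~2]{Bla85} and Proposition~\ref{prp:K1}.
Each also preserves the existence of a strong shape system.
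Indeed, we may take the connecting morphisms surjective \cite[Proposition~4.8]{ThiP}, lift the data of the move to a finite stage, and perform the move at all later stages.

The first move puts a given class of $K_*(I)$ in the image, and the other two kill a given class in the kernel.
There are countably many compact ideals, and all $K$-groups involved are countable.
So a suitable sequence of moves has a limit $U$ for which~(2) holds for all compact ideals, with $\sigma$ pushed forward to $U$.
The general case of~(2) follows by continuity.
\end{proof}

\begin{pgr}
From now on, $A$ is as in Theorem~\ref{thm:main}.
Put $D=\OO_\infty\otimes\KK$ and $e=1\otimes e_{11}\in D$.
We use two consequences of Kirchberg--Phillips theory \cite[Chapter~8]{Ror}.

First, there is an isomorphism $\mu\colon A\otimes D\to A$ with $\mu(I\otimes D)=I$ for all ideals $I$, such that $\mu(\,\cdot\otimes e)$ is homotopic to $\id_A$ through morphisms that map each ideal into itself.
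Second, let $p\in M_2(C(S^2))$ be the Bott projection, with $p(\infty)=e_{11}$.
There is a morphism $\kappa\colon C(S^2)\to D$ with $[\kappa(1)]=0$ and $[\kappa(p)]=[e]$.

Define $\kappa_A\colon C(S^2)\otimes A\to A$ by $\kappa_A(f\otimes a)=\mu(a\otimes\kappa(f))$.
Its restriction to $\Sigma^2A$ is a $KK$-equivalence.
The morphism $\theta=\kappa_A(1\otimes\cdot\,)$ factors through $A\otimes\OO_2$, and $\theta(I)$ generates $I$ for every ideal $I$.
\end{pgr}

\begin{lma}
\label{lma:lift}
There are a stable algebra $Z$ with a strong shape system, a surjection $\pi\colon Z\to A$, and a $\Cu$-morphism $\sigma\colon\Lat(A)\to\Cu(Z)$ with $\pi(Z(I))=I$ for all ideals $I$, such that the following holds.
For each $n$ there is an asymptotic morphism $\alpha_t\colon\Sigma^2A\to Z$ with $\pi\alpha_t\to\kappa_A$ pointwise, and with $\dist(\alpha_t(x),Z(I))\to0$ for all compact $I\in\VV_n$ and $x\in\Sigma^2I$.
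\end{lma}
\begin{proof}
Take $U,q,\sigma$ from Proposition~\ref{prp:model}.
Put $U'=(U\oplus\Sigma^2A)\otimes\KK$, and let $q'\colon U'\to A$ be the stabilized orthogonal sum of $q$ and $\kappa_A$.
By Theorem~\ref{thm:HS}, $U'$ has a strong shape system, and hence so does $Z=Z_{q'}$.
Let $\pi=\ev_1$, and push $\sigma$ forward along $U\to U'\to Z$.
Then $Z(I)$ is the mapping cylinder of $U'(I)\to I$.

Let $X$ be the finite set of compact ideals in $\VV_n$, with the downward closed subsets as open sets.
Send a primitive ideal of $A$ to the largest $I\in X$ that it contains, and one of $U'$ to the largest $I\in X$ for which it contains $U'(I)$.
This makes $A$ and $U'$ into \ca{s} over $X$, and $q'$ is equivariant.
The open set $O_I=\{I'\in X:I\not\subseteq I'\}$ corresponds to the ideals $I$ and $U'(I)$.

Every proper open subset of $X$ is an intersection of sets $O_I$, and $O_I\cup O_{I'}=O_{I+I'}$.
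By Mayer--Vietoris and induction on the number of sets intersected, $A(O)$ satisfies the UCT for every open $O$.
So $A$ lies in the bootstrap class over $X$.
In particular, $KK_*(X;A,C)=0$ whenever $K_*(C(O))=0$ for all open $O$; see \cite[Section~4]{MN}.
By the same induction, it suffices to check this vanishing on $X$ and on the sets $O_I$.

By~(ii), choose $A_1$ containing all members of $X$, and a complement $G$ of $K_*(A_1)$ in $K_*(A)$.
Choose a separable UCT algebra $M$ and a class in $KK(M,\Sigma^2A)$ whose product with $\kappa_A$ maps $K_*(M)$ isomorphically onto $G$.
Let $M(O)=0$ for all proper open $O$.
Together with the inclusion of $U(A_1)$, this gives a class in $KK(X;U(A_1)\oplus M,U')$.
Its product with $q'$ is bijective on $K$-theory over $X$ and over each $O_I$.
The previous paragraph, applied to the cone of this product, shows that $q'$ has a right inverse in $KK(X;A,U')$.

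Pass to $E$-theory over $X$ \cite{DM}.
We obtain an approximately equivariant asymptotic morphism $\Sigma A\to\Sigma U'$ whose composition with $\Sigma q'$ is equivariantly homotopic to the identity.
Suspend once more and compose with $\beta\otimes\id_{U'}$, where $\beta\colon\Sigma^2\to\KK$ is the Bott asymptotic morphism.
This gives $\alpha'\colon\Sigma^2A\to U'$ with $q'\alpha'$ equivariantly homotopic to $\beta\otimes\id_A$.
The asymptotic morphisms $1\otimes\beta$ and $\kappa|_{\Sigma^2}$ have the same class in $E(\Sigma^2,D)$, so they are homotopic \cite[Theorem~4.3]{DL}.
Hence $q'\alpha'$ is equivariantly homotopic to $\kappa_A|_{\Sigma^2A}$.
Together, $\alpha'$ and this homotopy define $\alpha_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z,\pi,\sigma$ from Lemma~\ref{lma:lift}, and put $J=\ker\pi$.

\emph{Step 1: a lift of $\kappa_A|_{\Sigma^2A}$ that is controlled by a $\Cu$-morphism.}
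For $V\in\VV$, fix a strictly positive element $h_V\in\Sigma^2V$.
Let $H_n(V)$ be the ideals of Lemma~\ref{lma:enlarge} for $\VV_n$.
Evaluate the $n$-th asymptotic morphism of Lemma~\ref{lma:lift} at a sufficiently large parameter.
This gives maps $\alpha_n$ that define a morphism $\alpha\colon\Sigma^2A\to Z_\infty$ lifting $\kappa_A$, and such that, for $V\in\VV_n$, the element $\alpha_n(h_V)$ has distance less than $1/n$ from both $H_n(V)$ and $\pi^{-1}(V)$.
Since $Z(V)\subseteq H_n(V)$ and $\pi(Z(V))=V$, we get
\[
(|\alpha_n(h_V)|-\tfrac1n)_+\Subset H_n(V)\cap\pi^{-1}(V)=Z(V)+(J\cap H_n(V)).
\]
Apply Lemma~\ref{lma:enlarge} to these elements to obtain $d_{V,n}\in J$.
Put $d_V=(d_{V,n})_n\in J_\infty$, and
\[
x_i=\sigma(V_i')+[d_{V_i}]\in\Cu(Z_\infty)\qquad(i\in\Pi).
\]
If $V_i'\ll\sum_{j\in S}V_j$, then for large $n$ we have
\[
2\sigma(V_i')+2[d_{V_i,n}]\leq\sum_{j\in S}\big(\sigma(V_j)+[(d_{V_j,n}-\tfrac12)_+]\big).
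\]
As $\sigma(V_j)\ll\sigma(V_j')$, it follows from (C1) that $2x_i\ll\sum_{j\in S}x_j$.
Thus Lemma~\ref{lma:family} provides a $\Cu$-morphism $\sigma'\colon\Lat(A)\to\Cu(Z_\infty)$.
Denote the associated ideals by $Z'(I)$.
Again by (C1), we have $[\alpha(h_{V_i})]\leq x_i$, so $\alpha(\Sigma^2I)\subseteq Z'(I)$ for every ideal $I$.
Since $d_V\in J_\infty$, the image of $Z'(I)$ in $A_\infty$ generates the same ideal as $I$.

\emph{Step 2: removing the suspension.}
This is a relative form of the idea of \cite{DL}.
Let $\Gamma\colon A\otimes\OO_2\to Z^\infty$ realize $\sigma'$, as in Proposition~\ref{prp:existence}.
Using a unital embedding $C(S^2)\subseteq\OO_2$, restrict $\Gamma$ to $C(S^2)\otimes A$, and put $\gamma=\Gamma(1\otimes\cdot\,)$.
For $f\neq0$, the element $\Gamma(f\otimes a)$ generates the same ideal as $Z'(\idl a)$.
Hence $\alpha(x)\in\idl{\Gamma(x)}$ for all $x\in\Sigma^2A$.

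Theorem~\ref{thm:Gabe} gives $v\in Z^\infty$ with $\Gamma(x)v=v\alpha(x)$ and $v^*v\alpha(x)=\alpha(x)$.
It follows that $\gamma(a)v\alpha(x)=v\alpha(ax)$.
So
\[
\Psi(1\otimes a+x)=\gamma(a)+v\alpha(x)v^*\qquad(a\in A,\ x\in\Sigma^2A)
\]
defines a morphism on $C(S^2)\otimes A$.
Put $\varphi(a)=\Psi(p\otimes a)$.

\emph{Step 3: the image in $A^\infty$.}
Denote images under $\pi^\infty$ by a bar.
The morphisms $\bar\gamma$ and $\theta$ agree on ideals, so $\bar\gamma\simeq\theta$ by Theorem~\ref{thm:Gabe}.
For $t\in[0,\pi/2]$, let $w_t$ be the column with entries $(\cos t)\bar v$ and $\sin t$.
Since $\bar\alpha=\kappa_A$ on $\Sigma^2A$, we have
\[
(\bar\gamma\oplus\theta)(a)\,w_t\kappa_A(x)=w_t\kappa_A(ax),\qquad w_t^*w_t\kappa_A(x)=\kappa_A(x).
\]
Therefore $1\otimes a+x\mapsto(\bar\gamma\oplus\theta)(a)+w_t\kappa_A(x)w_t^*$ is a homotopy of morphisms on $C(S^2)\otimes A$.
Evaluating it on $p\otimes a$ gives $\bar\varphi\oplus\theta\simeq\bar\gamma\oplus\kappa_A(p\otimes\cdot\,)$.
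Hence
\[
\bar\varphi\oplus\bar\gamma\simeq\mu\big(\,\cdot\otimes(\kappa(1)\oplus\kappa(p))\big).
\]
The projection $\kappa(1)\oplus\kappa(p)$ is equivalent to $e$.
So $\pi^\infty(\varphi\oplus\gamma)$ is homotopic to the inclusion $A\to A^\infty$, and Lemma~\ref{lma:section} completes the proof.
\end{proof}

\begin{cor}
\label{cor:unital}
Let $A$ be a separable, unital, nuclear, $\OO_\infty$-stable \ca{} whose compact ideals satisfy the UCT.
Then $A$ has a strong shape system.
\end{cor}
\begin{proof}
The ideal $A$ itself is compact.
Apply Theorem~\ref{thm:main} to $A\otimes\KK$, with $A_1$ the whole algebra, and then use Lemma~\ref{lma:unital}.
\end{proof}

\begin{cor}
\label{cor:O2}
Let $A$ be a separable, nuclear \ca{}.
Then $A\otimes\OO_2\otimes\KK$ has a strong shape system, and so does $A\otimes\OO_2$ if $A$ is unital.
\end{cor}
\begin{proof}
Every ideal of $A\otimes\OO_2\otimes\KK$ is $KK$-equivalent to $0$, so (i) and~(ii) hold.
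The unital case follows from Lemma~\ref{lma:unital}.
\end{proof}

\begin{cor}
\label{cor:Hausdorff}
Let $A$ be a separable, nuclear, $\OO_\infty$-stable \ca{} that satisfies the UCT and is unital or stable.
If its primitive ideal space is Hausdorff, then $A$ has a strong shape system.
\end{cor}
\begin{proof}
Every compact ideal of $A\otimes\KK$ is a direct summand, so (i) and~(ii) hold.
In the unital case, use Lemma~\ref{lma:unital}.
\end{proof}

\begin{exa}
Let $B$ be a Kirchberg algebra satisfying the UCT, and let $Y$ be any second countable, locally compact Hausdorff space.
By Corollary~\ref{cor:Hausdorff}, $C_0(Y)\otimes B\otimes\KK$ has a strong shape system.
If $Y$ is compact and $B$ is unital, then so does $C(Y,B)$.
This extends \cite[Examples~4.8 and~5.7]{Thi}, which treat cubes, and punctured continua subject to a torsion condition.
\end{exa}

Proposition~\ref{prp:K1} needs a properly infinite corner, so it cannot be used outside the ideal generated by the projections of $A$.
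This is the reason for condition~(ii), and we have not been able to remove it.

\begin{qst}
Does Theorem~\ref{thm:main} hold without condition~(ii)?
\end{qst}

\end{document}
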